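\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Random matrices in a cubic potential]{Random matrices in a cubic potential\\ at all times and all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Dyson Brownian motion with $N$ particles in the non-confining potential $x^3/3-ax$, where a particle that explodes to $-\infty$ is restarted from $+\infty$. Allez and Dumaz proved that its empirical measure converges on bounded time intervals, and conjectured that the limit relaxes to a stationary state. For every $a\in\R$ and $\beta\ge1$, we show that the error on the Stieltjes transform is sub-Gaussian of the optimal size $1/(N\Im z)$, uniformly in time, in $z$ and in the initial configuration. We prove their conjecture with its sharp rate, which is exponential away from the critical value $a^*$ and is $t^{-6}$ at $a^*$. For $a<a^*$ we also determine the fluctuations of the flux: as $N\to\infty$, the number of explosions during any time $t\ge1$ in the steady state is Gaussian with variance $(2\log N+\alpha t)/(\beta\pi^2)$, where $\alpha$ is the relaxation rate.
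\end{abstract}
\maketitle

\section{Introduction}

Dyson \cite{Dyson} observed that the eigenvalues of a diffusing Hermitian matrix move like charges on a line. In a confining potential this gas has a Gibbs measure and a decreasing free energy, and these are the usual guides to its long time behavior. Allez and Dumaz \cite{AD} introduced a model in which both are missing. The potential is $V_a(x)=x^3/3-ax$, eigenvalues reach $-\infty$ in finite time, and they are then put back at $+\infty$.

The main theorem of \cite{AD} states that, on a fixed time interval, the empirical measure converges as $N\to\infty$ to the solution of a complex Burgers equation. It gives no rate. The stationary equation has a phase transition at $a^*=\frac34\beta^{2/3}$: the gas is trapped in the well of $V_a$ if $a\ge a^*$, and flows through the whole line if $a<a^*$. Convergence to the stationary state is left as \cite[Conjecture 4.2]{AD}, and for $a<a^*$ the existence of that state is deduced there from the conjecture.

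In Section \ref{sec-dyn} we state our main result, which removes the restriction on time and gives the optimal rate. It holds for all $N$, on the whole upper half plane and from any initial configuration, with no logarithmic loss, and it includes the critical point. We also prove the conjecture there. Section \ref{sec-speed} gives the exact speed of relaxation in the three regimes. Together these results show that the spectrum approaches the stationary density however $N$ and $t$ tend to infinity. In Section \ref{sec-flux} we find the order and the law of the typical fluctuations of the flux, a question raised in \cite[Sections 6 and 8]{AD}.

The closest later work on this model is in the physics literature. Fyodorov, Le Doussal and Ossipov \cite{FLO} related it to matrix Schr\"odinger operators with white noise potential, whose energy levels are counted by the explosions. For $\beta=2$, Fyodorov and Le Doussal \cite{FL} mapped it to free fermions. They obtained the stationary law and the mean current at finite $N$, and an integral formula for the generating function of the number of explosions. Fyodorov \cite{F} extended the stationary formulas to $\beta=1,4$, partly by physical arguments. We use none of these formulas, and we do not know how to derive our dynamical estimates from them.

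For other potentials, local laws for Dyson Brownian motion are known on bounded time intervals with logarithmic losses, through the work of Huang and Landon \cite{HL}; see \cite{AH,HX} for the edges and the support. The moment bound that we prove has the form obtained by Bourgade, Mody and Pain \cite{BMP} for $\beta$-ensembles at equilibrium, by means of loop equations. Propagation of chaos uniformly in time was proved under convex confinement in \cite{GLM}. Relaxation of the limiting equation is known for convex potentials \cite{LLX} and for some confining double wells \cite{DGM}.

Like \cite{RS,AD,HL}, we work with complex characteristics, whose link with Loewner flows appears for instance in \cite{dMHS}. Our starting point is that the drift $a-z^2$ generates isometries of the hyperbolic plane. In hyperbolic terms the lack of confinement is therefore invisible, and the repulsion makes the evolution a contraction. The contraction can be very weak, but the variance of the noise at each point is bounded by a multiple of the contraction rate at that point, so errors do not accumulate.

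Some open questions are collected in Section \ref{sec-concl}, and the main theorem is proved in Section \ref{sec-proof}.

\section{Eigenvalue process on the projective line}\label{sec-model}

Fix $a\in\R$ and $\beta\ge1$, and set $\sigma=\beta/2$ and $\nu=(1-\sigma)/2$. Points of the upper half plane $\HH$ are written $z=x+iy$. Primes denote derivatives in $z$, and dots derivatives in time. Unless we say otherwise, the constants $C,c>0$ depend only on $a$ and $\beta$.

The process of \cite{AD} solves
\begin{equation}\label{sde}
d\lambda_i=(a-\lambda_i^2)\,dt+\frac{\sigma}{N}\sum_{j\ne i}\frac{dt}{\lambda_i-\lambda_j}+\frac{dB_i}{\sqrt N},\qquad 1\le i\le N,
\end{equation}
with a restart from $+\infty$ after each explosion. For $\beta=1,2,4$ it is the spectrum of a matrix diffusion. To define it for all $\beta\ge1$, write $\lambda_i=\tan\varphi_i$. Then \eqref{sde} becomes
\begin{equation}\label{angles}
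\begin{split}
d\varphi_i={}&\Big[a\cos^2\varphi_i-\sin^2\varphi_i-\frac{\sin\varphi_i\cos^3\varphi_i}{N}
+\frac\sigma N\sum_{j\ne i}\frac{\cos^3\varphi_i\cos\varphi_j}{\sin(\varphi_i-\varphi_j)}\Big]dt\\
&+\frac{\cos^2\varphi_i}{\sqrt N}\,dB_i ,
\end{split}
\end{equation}
which has smooth coefficients on the convex set $\{\varphi_1<\dots<\varphi_N<\varphi_1+\pi\}$. The function $\sum_{i<j}\log|\sin(\varphi_i-\varphi_j)|$ is non-positive, and its drift equals $\frac{\beta-1}N\sum_{i<j}(\lambda_i-\lambda_j)^{-2}$ plus a bounded term. It therefore stays finite, and the solution exists for all time (this is the usual argument, see \cite[Section 4.3]{AGZ}). When $\cos\varphi_i=0$, the noise vanishes and the drift is $-1$. Such points are crossed downwards only, and the crossings are the explosions.

Thus the particles live on the circle $\R\cup\{\infty\}$. Let $\cP$ be the compact space of probability measures on this circle. For $\mu\in\cP$ let $G_\mu(z)=\int\mu(d\lambda)/(\lambda-z)$, where the point $\infty$ contributes $0$. Convergence in $\cP$ is equivalent to locally uniform convergence of $G_\mu$. Let $G_N(\cdot,t)$ be the Stieltjes transform of $\mu^N_t=\frac1N\sum_i\delta_{\lambda_i(t)}$, and let
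\[
F(z,g)=\frac\sigma2g^2+(z^2-a)g+z .
\]
It\^o's formula gives, as in \cite[Section 9.1]{AD},
\begin{equation}\label{ito}
dG_N=\Big(\partial_z\big[F(z,G_N)\big]+\frac\nu NG_N''\Big)dt+\frac{dM}{N},\qquad
dM=-\frac1{\sqrt N}\sum_i\frac{dB_i}{(\lambda_i-z)^2}.
\end{equation}
We take the initial configuration to be deterministic; a random one is handled by conditioning. Our proofs apply without change to a solution issued from coinciding points, such as the matrix process started from $0$ in \cite{AD}.

\section{Dynamics uniformly in time}\label{sec-dyn}

\subsection{Optimal estimate for the spectral density}
By a \emph{solution} we mean a continuous path $(\mu_t)_{t\ge0}$ in $\cP$ such that $G(\cdot,t)=G_{\mu_t}$ satisfies
\begin{equation}\label{burgers}
\partial_tG=\partial_zJ,\qquad J(z,t)=F(z,G(z,t)).
\end{equation}
There is exactly one solution for each $\mu_0\in\cP$, see Proposition \ref{contraction}.

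\begin{theorem}\label{main}
Let $a\in\R$ and $\beta\ge1$. Start \eqref{sde} from any configuration, and let $G$ be the solution of \eqref{burgers} with initial measure $\mu_0^N$. Then for all $N\ge1$, $t\ge0$, $z\in\HH$ and $q\ge1$,
\begin{equation}\label{local-law}
\E\,|G_N(z,t)-G(z,t)|^q\le\frac{(Cq)^{q/2}}{(N\Im z)^q}.
\end{equation}
The constant $C$ depends only on $a$ and $\beta$, and it is absolute when $\beta=2$.

The rate is optimal: if $\mu_0^N$ converges, then $N^2\Var G_N(z,t)$ has a positive limit for every $z\in\HH$ and $t>0$.
\end{theorem}

In particular, $N\Im z\,|G_N-G|$ exceeds $u$ with probability at most $Ce^{-cu^2}$. The almost sure convergence of \cite[Theorem 4.1]{AD} then extends to very long times.

\begin{corollary}\label{long-times}
Suppose that $\mu_0^N\to\mu_0$ in $\cP$, and let $(\mu_t)$ be the solution started from $\mu_0$. Let $\operatorname{dist}$ be a metric for the topology of $\cP$. If $\log T_N=o(N^2)$, then $\sup_{t\le T_N}\operatorname{dist}(\mu^N_t,\mu_t)\to0$ almost surely.
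\end{corollary}

We postpone both proofs to Section \ref{sec-proof}, since they require some knowledge of the deterministic equation.

\subsection{Characteristics}
To a measure $\mu\in\cP$ we attach the functions
\[
m_k(z)=\int\frac{\mu(d\lambda)}{|\lambda-z|^k},\qquad v=\sigma G_\mu+z^2-a,\qquad \gamma=\beta y^2m_4 .
\]
Since $m_2-\Re G_\mu'=2y^2m_4$, they satisfy
\begin{equation}\label{gamma}
|G_\mu|^2\le m_2=\frac{\Im G_\mu}{y}\le m_4^{1/2},\qquad \frac{\Im v}{y}-\Re v'=\gamma .
\end{equation}
The characteristics of a continuous path $(\mu_s)$ in $\cP$ are the solutions of $\dot z_s=-v(z_s,s)$ in $\HH$. Set
\[
n=|z+i|^2\ge1,\qquad \eta=\frac yn,\qquad b=\frac{a+1-\sigma G}{z+i}.
\]
Along a characteristic,
\begin{equation}\label{eta}
\frac d{ds}\log(z+i)=i-z+b,\qquad \frac d{ds}\log\eta=-\sigma m_2-2\Re b\le C .
\end{equation}
The sets $\{\eta\ge c\}$ are compact in $\HH$. Hence the characteristic with $z_t=z$ exists on all of $[0,t]$. We write $z_s=\omega_{s,t}(z)$ and $y_s=\Im z_s$. The map $\omega_{s,t}:\HH\to\HH$ is holomorphic and injective, and \eqref{gamma} gives
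\begin{equation}\label{theta}
\omega_{s,t}'(z)=\exp\int_s^tv'(z_r,r)\,dr,\qquad
\theta_{s,t}:=\frac{y\,|\omega_{s,t}'(z)|}{y_s}=\exp\Big(-\int_s^t\gamma(z_r,r)\,dr\Big).
\end{equation}
So $\gamma$ is the rate at which the backward flow contracts the hyperbolic metric $|dz|/y$.

By \eqref{eta}, the derivative of $1/(z+i)$ is $1-(2i+b)/(z+i)$. Since $1/(z+i)$ stays in a disc of diameter $1$, we get
\begin{equation}\label{infinity}
\int_I\Big(\frac1{\sqrt n}+\frac{|G|}n\Big)ds\ge c\qquad\text{on every time interval $I$ of length $2$.}
\end{equation}

\subsection{Contraction and convergence to equilibrium}
We measure distances with the Bloch-type norm
\[
\|\mu-\tilde\mu\|=\sup_{z\in\HH}y\,|G_\mu(z)-G_{\tilde\mu}(z)|\le2 .
\]
Part (ii) below proves \cite[Conjecture 4.2]{AD}.

\begin{proposition}\label{contraction}
\textup{(i)} Each $\mu_0\in\cP$ starts a unique solution, which depends continuously on $\mu_0$, uniformly on bounded time intervals. For any two solutions, $\|\mu_t-\tilde\mu_t\|$ is non-increasing.

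\textup{(ii)} There is a unique stationary solution $\mu_a$. It is carried by $\R$, and $\|\mu_t-\mu_a\|\to0$ as $t\to\infty$, uniformly in $\mu_0\in\cP$.
\end{proposition}

\begin{proof}
(i) Solutions exist for $\mu_0$ carried by $\R$, by \cite[Theorem 4.1]{AD}. On compact subsets of $\HH$, $\partial_tG$ is bounded uniformly over all solutions. The set of solutions is therefore compact, and existence extends to all of $\cP$.

The difference $D=G-\tilde G$ of two solutions satisfies $\partial_tD=(\bar vD)'$, where bars refer to the averaged path $\bar\mu_s=(\mu_s+\tilde\mu_s)/2$. Along the characteristics of this path, $D(z,t)=\bar\omega_{s,t}'(z)D(z_s,s)$. Thus
\begin{equation}\label{D}
y\,|D(z,t)|=\bar\theta_{s,t}\;y_s|D(z_s,s)|,\qquad \bar\theta_{s,t}\le1 .
\end{equation}
This proves monotonicity and uniqueness. Continuity follows from uniqueness and compactness.

(ii) By the Schauder--Tychonoff theorem, the fixed points of $\mu_0\mapsto\mu_{2^{-k}}$ form a non-empty compact set. These sets decrease with $k$, and any $\mu_a$ in their intersection is stationary. Its transform $G_a$ satisfies $F(z,G_a(z))=J_a$ for some constant $J_a$. Dividing by $z=iy$ and letting $y\to\infty$ gives $\mu_a(\R)=1$.

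Now take $\tilde G=G_a$ and put $\varepsilon=y|D(z,t)|$. By \eqref{D} and Jensen's inequality,
\[
\varepsilon\le y_s|D(z_s,s)|\le2y_s\bar m_4^{1/4}\qquad(0\le s\le t).
\]
Hence $\bar\gamma\ge c\varepsilon^2\bar m_4^{1/2}\ge c\varepsilon^2\bar m_2$ along the characteristic. We have $\bar m_2\ge|\bar G|^2$, and $\bar m_2\ge c/n$ because $\mu_a$ charges a bounded interval. So \eqref{infinity} gives $\int_I\bar m_2\ge c$ whenever $|I|=2$. Taking $s=0$ in \eqref{D}, we obtain $\varepsilon\le2\exp(-c\varepsilon^2t)$ for $t\ge2$. This forces $\varepsilon\to0$ uniformly in $z$ and $\mu_0$, and the uniqueness of $\mu_a$ follows.
\end{proof}

\section{Speed of relaxation}\label{sec-speed}

The polynomial $4z^3-4az-\beta$ has only real roots exactly when $a\ge a^*=\frac34\beta^{2/3}$. In that case let $\zeta<0$ be its smallest root. If $a<a^*$, let $\zeta$ be its root in $\HH$. Define
\[
\kappa=\sqrt{6\zeta^2-2a},\qquad\alpha=\Re\kappa\ge0 .
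\]
At $a^*$ the root $\zeta$ is double and $\kappa=0$. Otherwise $\alpha>0$. Indeed $\kappa^2>0$ for $a>a^*$, while for $a<a^*$ the relation $4\zeta(\zeta^2-a)=\beta$ shows that $\zeta^2\notin\R$. We set
\[
r(t)=R(t)=e^{-\alpha t}\quad\text{if }a\ne a^*,\qquad r(t)=t^{-6},\quad R(t)=t^{-5}\quad\text{if }a=a^* .
\]

\begin{theorem}\label{speed}
For every $\mu_0\in\cP$ and $t\ge4$,
\begin{equation}\label{rates}
\sup_{z\in\HH}|J(z,t)-J_a|\le C\,r(t),\qquad\|\mu_t-\mu_a\|\le C\,R(t).
\end{equation}
For fixed $z\in\HH\setminus\{\zeta\}$ we have $|G(z,t)-G_a(z)|\le C_z\,r(t)$. If $\mu_0=\delta_0$, then also $|G(z,t)-G_a(z)|\ge c_z\,r(t)$ for large $t$.
\end{theorem}

The flux at $x$ is $\pi^{-1}\Im J(x+i0,t)$, whose existence is assumed in \cite[Section 6]{AD}. By \eqref{rates}, it exists for almost every $x$ when $t\ge4$, and it converges to $\pi^{-1}\Im J_a$ in $L^\infty(\R)$. Combining Theorems \ref{main} and \ref{speed} gives, for any initial configuration and $t>0$,
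\begin{equation}\label{joint}
\big(\E\,|G_N(z,t)-G_a(z)|^q\big)^{1/q}\le\frac C{\Im z}\Big(\frac{\sqrt q}N+R(t)\Big).
\end{equation}
In particular, every stationary law of the particle system satisfies \eqref{local-law} with $G=G_a$.

We prove Theorem \ref{speed} by showing that a long characteristic spends almost all its time near $\zeta$.

\subsection{The stationary solution}
We recall the identification of $G_a$ from \cite[Section 5]{AD}. The velocity $v_a=\sigma G_a+z^2-a$ satisfies
\[
v_a^2=P(z):=(z^2-a)^2-\beta(z-J_a),\qquad P'(z)=4z^3-4az-\beta .
\]
Let $a<a^*$. By the Gauss--Lucas theorem $P$ has a root in $\HH$. This root is multiple since $P=v_a^2$, so it is $\zeta$. Hence
\begin{equation}\label{P}
P=p^2(p^2+4\zeta p+\kappa^2),\qquad p=z-\zeta .
\end{equation}
For $a\ge a^*$, put $x_\pm=-\zeta\pm\sqrt{2(a-\zeta^2)}\ge\zeta$ and $v=(z-\zeta)\sqrt{(z-x_-)(z-x_+)}\sim z^2$. The function $(v-z^2+a)/\sigma$ is holomorphic off $[x_-,x_+]$, behaves as $-1/z$ at infinity, and has non-negative imaginary part on the upper side of the cut. It is the Stieltjes transform of a probability measure and it makes $F$ constant. So it equals $G_a$, and \eqref{P} holds again.

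In all cases $G_a$ extends continuously to $\HH\cup\R$, and
\begin{equation}\label{saddle}
g_*:=G_a(\zeta)=-\frac1{2\zeta},\qquad J_a=F(\zeta,g_*),\qquad \lim_{z\to\zeta}\frac{v_a(z)}{z-\zeta}=-\kappa .
\end{equation}
For $a<a^*$ the last sign comes from \eqref{gamma}, which reads $\Re v_a'(\zeta)=-\gamma(\zeta)<0$.

\subsection{Bounds along a characteristic}
Consider a characteristic $(z_s)_{0\le s\le t}$ of a solution, and put $g_s=G(z_s,s)$ and $m=m_2(z_s,s)$. Then
\begin{equation}\label{ode}
\dot z=a-z^2-\sigma g,\qquad\dot g=2zg+1 .
\end{equation}
This system conserves $J=F(z,g)$, and $(\zeta,g_*)$ is an equilibrium.

\begin{lemma}\label{apriori}
\textup{(i)} For every interval $I\subset[0,t]$ we have $\int_Iy_s\,ds\le C(1+|I|)$.

\textup{(ii)} Every interval $I\subset[0,t-2]$ of length $2$ satisfies $\int_In^2m^2\,ds\le C$, and contains a time at which $n\le C$ and $m\le C$.
\end{lemma}

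\begin{proof}
Let $k=m-|g|^2\ge0$. From $m=\Im g/y$ and \eqref{ode} we get $\dot k=4xk+\sigma m^2$. Put $W=n^2k\le n^2m$. Using \eqref{eta} and $4|b|\le C+\sigma m/2$, we find
\begin{equation}\label{W}
\dot W=\sigma n^2m^2+4W\Re b\ge\frac\sigma2n^2m^2-CW .
\end{equation}

(i) Integrating the derivative of the bounded function $(1+W)^{-1/4}$ gives
\[
\int_In^2m^2(1+W)^{-5/4}\,ds\le C(1+|I|).
\]
Where $m\ge1$, the integrand is at least $c\,m^{3/4}/\sqrt n\ge c|g|/\sqrt n$. Elsewhere $|g|\le1$. Hence $\int_I|b|\le C(1+|I|)$. It remains to integrate $\frac d{ds}\arg(z+i)=1-y+\Im b$.

(ii) Suppose that $W\ge K\ge1$ throughout the shifted interval $I+2$. We have $n^2m^2W^{-3/2}\ge\sqrt m/n$, and $\sqrt m\ge\max(|g|,1/n)$ there. Integrating the derivative of $W^{-1/2}$ then gives
\[
\int_{I+2}\Big(\frac{|g|}n+\frac1{n^2}\Big)ds\le CK^{-1/2}.
\]
For large $K$ this contradicts \eqref{infinity}, by H\"older's inequality. So $W\le C$ at some time in $I+2$, and \eqref{W} yields $\int_In^2m^2\le C$.

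Since $|g|/n\le(n^2m^2)^{1/4}(n^{-2})^{3/4}$, H\"older's inequality and \eqref{infinity} now give $\int_In^{-2}\ge c$. Thus $n\le C$ on a subset of $I$ of measure at least $c$. This subset contains a time with $m\le C$.
\end{proof}

We call the times given by (ii) \emph{regular}. Their existence shows that $|J|\le C$ as soon as $t\ge4$.

\begin{lemma}\label{middle}
For each $\delta>0$ there is $L$ such that every characteristic of every solution satisfies $|z_s-\zeta|+|g_s-g_*|\le\delta$ for $L\le s\le t-L$.
\end{lemma}

\begin{proof}
For any measure and any $h>0$ we have $|G(z)-G(z+ih)|\le h\,m_2(z)$. At a regular time, therefore,
\[
|g_s-G_a(z_s)|\le Ch+h^{-1}\|\mu_s-\mu_a\|+|G_a(z_s+ih)-G_a(z_s)| .
\]
By Proposition \ref{contraction} and the continuity of $G_a$ up to $\R$, it follows that $g_s-G_a(z_s)\to0$ uniformly as the regular time $s$ tends to infinity. In particular $J\to J_a$ uniformly as $t\to\infty$.

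From \eqref{ode} we derive
\[
\ddot g=-3\sigma g^2+4ag+2J,\qquad\dot g^2=-2\sigma g^3+4ag^2+4Jg+1 .
\]
Since $|g|^4\le m^2$, Lemma \ref{apriori} bounds $g$ and $\ddot g$ in $L^2(I)$. Thus $g$ and $\dot g$ are uniformly bounded on $[0,t-2]$.

Take a sequence of characteristics and of times $s_j$ with $s_j\to\infty$ and $t_j-s_j\to\infty$. Along a subsequence, $g(s_j+\cdot)$ converges locally in $C^2$ to a bounded function $g=g_*+u$ on $\R$, with $\Im g\ge0$ and
\[
\ddot u=\kappa^2u-3\sigma u^2,\qquad\dot u^2=u^2(\kappa^2-2\sigma u).
\]
Because $z=(\dot g-1)/(2g)$, it is enough to prove that $u\equiv0$. Suppose not.

If $\kappa=0$, then $u=-2\sigma^{-1}(s-s_0)^{-2}$, and $s_0\notin\R$ since $u$ is bounded. Then $\Im u$ changes sign. This is impossible because $g_*$ is real.

If $\kappa\ne0$, then $u=\frac{\kappa^2}{2\sigma}\cosh^{-2}(\kappa(s-s_0)/2)$ for some $s_0\in\C$. So $(z,g)\to(\zeta,g_*)$ as $s\to+\infty$, with $\dot z^2=P(z)$ and $z\ne\zeta$. The square of $\dot z/(z-\zeta)$ tends to $\kappa^2$. Since $z\to\zeta$, the ratio itself tends to $-\kappa$. On the other hand, limits of regular times provide arbitrarily large $s$ at which $g=G_a(z)$, that is $\dot z=-v_a(z)$. Along these times the ratio tends to $+\kappa$ by \eqref{saddle}, a contradiction.
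\end{proof}

It remains to study the motion near the equilibrium. With $p=z_s-\zeta$, equations \eqref{ode} and \eqref{P} give
\begin{equation}\label{p}
\ddot p=\kappa^2p+6\zeta p^2+2p^3,\qquad\beta(J-J_a)=\dot p^2-\kappa^2p^2-4\zeta p^3-p^4 .
\end{equation}
In each regime we choose below a function $\varrho$ which measures the size of $(p,\dot p)$. We consider a portion of a characteristic, shifted to $[0,T]$, on which $\varrho\le\delta$ for a small fixed $\delta$, and we write $\tau(s)=\min(s,T-s)$. We shall prove that, for large $T$,
\begin{equation}\label{two-sided}
|J-J_a|\le C\,r(T),\qquad\text{and}\qquad|J-J_a|\ge c_\delta\,r(T)\ \text{ if }\varrho(0)=\varrho(T)=\delta .
\end{equation}

\subsection{Subcritical and supercritical regimes}
Let $\xi_\pm=\dot p\pm\kappa p$ and $\varrho=\max|\xi_\pm|$. Then
\[
\dot\xi_\pm=\pm\kappa\xi_\pm+O(\varrho^2),\qquad\beta(J-J_a)=\xi_+\xi_-+O(\varrho^3).
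\]
We may assume that $\varrho$ never vanishes, since otherwise $p\equiv0$. Whenever $|\xi_+|=|\xi_-|$, the ratio $|\xi_+/\xi_-|$ is strictly increasing. So there is $s_*\in[0,T]$ such that $\varrho=|\xi_-|$ before $s_*$ and $\varrho=|\xi_+|$ after $s_*$. On these two intervals $\dot\varrho/\varrho$ equals $-\alpha+O(\varrho)$ and $\alpha+O(\varrho)$ respectively. This gives first $\int_0^T\varrho\le C\delta$, and then
\[
\varrho(s)\asymp\varrho(0)e^{-\alpha s}\quad(s\le s_*),\qquad\varrho(s)\asymp\varrho(T)e^{-\alpha(T-s)}\quad(s\ge s_*).
\]
In particular
\begin{equation}\label{decay1}
|p(s)|+|\dot p(s)|\le Ce^{-\alpha\tau(s)},
\end{equation}
and the choice $s=T/2$ gives the upper bound in \eqref{two-sided}. If $\varrho(0)=\varrho(T)=\delta$, then $0<s_*<T$ and $|\xi_+|=|\xi_-|$ at $s_*$. Hence $|J-J_a|\asymp\varrho(s_*)^2\asymp\delta^2e^{-\alpha T}$.

\subsection{Critical regime}
Here $\kappa=0$, and we take $\varrho=|p|^{1/2}+|\dot p|^{1/3}$. We claim that
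\begin{equation}\label{decay2}
\varrho(s)\le C/\tau(s).
\end{equation}
With $s=T/2$, this gives the upper bound in \eqref{two-sided}.

We use a blow-up argument in the manner of \cite{GS}. If \eqref{decay2} fails, there is a sequence of portions on which the maximum of $\tau\varrho$, attained at $s_j$, tends to infinity. Then $\tau(s_j)\to\infty$, so $\varrho_j:=\varrho(s_j)\to0$ by Lemma \ref{middle}. Moreover $\varrho\le2\varrho_j$ within distance $\tau(s_j)/2$ of $s_j$. Hence a subsequence of $\zeta\varrho_j^{-2}p(s_j+\cdot/\varrho_j)$ converges to a function $U\not\equiv0$ on $\R$, with $U$ and $\dot U$ bounded and
\[
\ddot U=6U^2,\qquad\Im U\le0 .
\]
The bounded function $\Im(\bar U\dot U)$ has derivative $6|U|^2\Im U\le0$, so $\int_\R|\Im U|^3<\infty$. The identity $\Re\ddot U=6|U|^2-12(\Im U)^2$ then shows that $|U|^2$ has mean zero over $\R$. The quantity $\mathcal E=\dot U^2-4U^3$ is constant, and $U\dot U$ has derivative $\mathcal E+10U^3$. Averaging gives $\mathcal E=0$. Thus $U=(s-s_0)^{-2}$ with $s_0\notin\R$, and $\Im U$ changes sign. This contradiction proves \eqref{decay2}.

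For the lower bound, suppose that $\varrho(0)=\varrho(T)=\delta$, while $T\to\infty$ and $T^6|J-J_a|\to0$ along a sequence. The functions $U_T(s)=\zeta T^2p(Ts)$ solve $\ddot U_T=6U_T^2+2U_T^3/(\zeta T)^2$ on $[0,1]$. By \eqref{decay2} and \eqref{p}, a subsequence converges on $(0,1)$ to a solution with $\mathcal E=0$, that is to $0$ or to some $(s-s_0)^{-2}$. This limit is regular at one endpoint at least. By continuous dependence for the differential equation, $(U_T,\dot U_T)$ stays bounded at that endpoint. This contradicts $T\varrho=T\delta\to\infty$, and \eqref{two-sided} is proved.

\subsection{End of the proof of Theorem \ref{speed}}
Apply \eqref{two-sided} to the portion $[L,t-L]$ given by Lemma \ref{middle}. Since $|J|\le C$ for $t\ge4$, this proves the first bound in \eqref{rates}. Cauchy's estimate gives $y|\partial_tG|=y|J'|\le Cr(t)$, and the second bound follows by integration from $t$ to $\infty$.

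With $D=G-G_a$ we have $J-J_a=D\,(v_a+\sigma D/2)$. So $|D|\asymp|J-J_a|$ for fixed $z\ne\zeta$ and large $t$. If $\mu_0=\delta_0$, then $z_0g_0=-1$, whereas $\zeta g_*=-1/2$. For $\delta$ small, depending on $z$, we thus have $\varrho>\delta$ at both ends of the characteristic. By Lemma \ref{middle}, the maximal interval around $t/2$ on which $\varrho\le\delta$ has length between $t-2L$ and $t$. The lower bound in \eqref{two-sided} applies to it. \qed

\section{Fluctuations of the flux of charges}\label{sec-flux}

In this section $a<a^*$. From \eqref{saddle} and $2\zeta(\zeta^2-a)=\sigma$ one finds $J_a=\zeta-\sigma/(8\zeta^2)$ and $\sigma=-4|\zeta|^2\Re\zeta$. Hence $\Im J_a=(\Im\zeta)^3/|\zeta|^2>0$. Define
\[
j_N=\frac1\pi\Big[N\,\Im J_a+\Big(\frac12-\frac1\beta\Big)\Im(\kappa+2\zeta)\Big],\qquad
\Sigma_N^2(t)=\frac{2\log N+\alpha t}{\beta\pi^2}.
\]

\begin{theorem}\label{flux}
Let $s_0\ge1+\alpha^{-1}\log N$ and $t\ge1$, and let $Q$ be the number of explosions during $(s_0,s_0+t]$. Then
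\[
|\E Q-j_Nt|\le C(1+t/N).
\]
As $N\to\infty$, with $s_0$, $t$ and the initial configuration depending arbitrarily on $N$,
\[
\frac{\Var Q}{\Sigma_N^2(t)}\longrightarrow1,\qquad\frac{Q-\E Q}{\Sigma_N(t)}\Longrightarrow\mathcal N(0,1).
\]
\end{theorem}

The waiting time $s_0$ is unnecessary for a stationary process. The leading term of $j_N$ is the flux predicted in \cite[Section 6]{AD}; for $\beta=1,2,4$, exact expressions for the stationary mean are given in \cite{FL,F}. Although about $N$ particles pass per unit of time, the variance grows at a rate of order one. As in \cite{BMP}, the optimal local law lets us replace a particle count by a linear statistic at the microscopic scale.

In the proof, $O(\cdot)$ denotes a bound in $L^2$ of the probability space. We put $\Delta=N(G_N-G_a)$, and all times are at least $s_0-1$. By \eqref{joint} and Cauchy's formula, $y\Delta$ and $y^2\Delta'$ are then bounded in $L^4$.

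\subsection{The height function}
Let $Q_s$ be the number of explosions in $(0,s]$. Take $\arg(\lambda-z)\in(-\pi,0]$, a particle at infinity being placed at $+\infty$. Set
\[
h(z,s)=N\int\arg(\lambda-z)\,(\mu_s^N-\mu_a)(d\lambda)-\pi Q_s+Ns\,\Im J_a .
\]
This function is continuous in $s$, and its differential in $z$ is $-\Im(\Delta\,dz)$. Hence
\begin{equation}\label{h-lip}
h(z,s)-h(w,s)=O(d(z,w)),
\end{equation}
where $d$ is the hyperbolic distance.

By It\^o's formula, $\sum_i\arg(\lambda_i-z)-\pi Q_s$ has drift $-\Im[NF(z,G_N)+\nu G_N']$. Also $N(F(z,G_N)-J_a)=v_a\Delta+\sigma\Delta^2/(2N)$. Along a stationary characteristic $\dot z_s=-v_a(z_s)$, the linear term cancels, and
\begin{equation}\label{dh}
\begin{gathered}
dh(z_s,s)=d\cM_s-\nu\,\Im G_a'(z_s)\,ds+O\Big(\frac1{Ny_s^2}\Big)ds,\\
d\langle\cM\rangle_s=\Big[\frac{\gamma(z_s)}\beta+O\Big(\frac1{Ny_s^2}\Big)\Big]ds .
\end{gathered}
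\end{equation}
Here $d\cM_s=N^{-1/2}\sum_i\Im(\lambda_i-z_s)^{-1}dB_i$, the function $\gamma$ refers to $\mu_a$, and we used \eqref{gamma} for the bracket.

Since $\Im J_a>0$, the polynomial $P$ has no real root. So $G_a$ is holomorphic near $\R\cup\{\infty\}$, and $G_a$ and $G_a'$ are bounded. The identity $\Im G_a\,\Re v_a=\Im J_a$ on $\R$ shows that the density of $\mu_a$ is comparable to $1/(1+x^2)$. In particular $\Im G_a\ge c/n$ on $\HH$.

Let $u=\lambda/N$. Then $\arg(\lambda-iN)=\arctan u-\pi/2$, and
\[
\Big|\arctan u-\frac u{1+u^2}\Big|\le\frac{Cu^2}{1+u^2}.
\]
The integrals of $u/(1+u^2)$ and $u^2/(1+u^2)$ against $N(\mu^N_s-\mu_a)$ are $N\Re\Delta(iN)$ and $-N\Im\Delta(iN)$, which are $O(1)$. The integral of $u^2/(1+u^2)$ against $N\mu_a$ is bounded. Therefore
\begin{equation}\label{Q-h}
\pi Q_s=Ns\,\Im J_a-h(iN,s)+O(1).
\end{equation}

\subsection{Moderate times}
Let $Z$ solve $\dot Z=v_a(Z)$ with $Z(0)=iN\ne\zeta$. By \eqref{eta}, along $Z$ we have
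\begin{equation}\label{eta-up}
\dot\eta\ge c\,n^{-2}-C\eta .
\end{equation}
The vector field $v_a$ is holomorphic near the closure of $\HH$ in the Riemann sphere, and vanishes there only at $\zeta$. Its trajectory from $\infty$ enters $\HH$ at once, by \eqref{eta-up}. So $Z(1)$ lies in a compact subset of $\HH\setminus\{\zeta\}$ independent of $N$. By \eqref{theta}, $Z$ then converges exponentially fast to $\zeta$, uniformly in $N$. Note that $\gamma(\zeta)=\alpha$ and $G_a'(\zeta)=-(\kappa+2\zeta)/\sigma$.

The derivative of $Z(1)$ with respect to $Z(0)$ is $v_a(Z(1))/v_a(iN)$, whose modulus is of order $N^{-2}$. Thus \eqref{theta} gives $\int_0^1\gamma(Z)=\log N+O(1)$. For $t\ge1$ we obtain
\[
\int_0^t\gamma(Z)=\log N+\alpha t+O(1),\qquad\int_0^tG_a'(Z)=tG_a'(\zeta)+O(1).
\]
On $[0,1]$, by \eqref{eta-up}, the function $\tilde\eta=e^{Cs}\eta$ satisfies $y^{-2}=(n\eta)^{-2}\le C\dot{\tilde\eta}/\tilde\eta^2$. Since $\eta(iN)\ge1/(4N)$, it follows that
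\[
\int_0^t\frac{ds}{N(\Im Z)^2}\le C(1+t/N).
\]

We apply \eqref{dh} to $z_s=Z(s_0+t-s)$ on $[s_0,s_0+t]$, and to $z_s=Z(s_0-s)$ on $[s_0-1,s_0]$. The starting values $h(Z(t),s_0)$ and $h(Z(1),s_0-1)$ differ by $O(1)$. This follows from \eqref{h-lip} and from \eqref{dh} for the constant characteristic $\zeta$. With \eqref{Q-h} we arrive at
\[
\pi Q=\pi j_Nt-\cM^*+O(1+t/N),
\]
where $\cM^*$ is the difference of the two stochastic integrals. This proves the estimate on $\E Q$.

The two time intervals do not overlap. So $\cM^*$ is the final value of a continuous martingale with total bracket $\pi^2\Sigma_N^2(t)+O(1+t/N)$. If $t\le N^{3/2}$, then $1+t/N=o(\Sigma_N(t))$. The variance asymptotics follow, and so does the Gaussian limit, on writing the martingale as a time-changed Brownian motion.

\subsection{Long times}
For $t>N^{3/2}$ we need two more facts.

First, the dynamics preserves order. For $j\ne i$, the drift of $\varphi_i$ in \eqref{angles} has derivative $\frac\sigma N\cos^4\varphi_i/\sin^2(\varphi_i-\varphi_j)\ge0$ in $\varphi_j$. Take two solutions with the same noise and with $\varphi_i\le\tilde\varphi_i$ initially. It\^o's formula for $\sum_i(\varphi_i-\tilde\varphi_i)_+^2$ and Gronwall's lemma, after localization, show that they remain ordered. Extend the labels by $\varphi_{i+N}=\varphi_i+\pi$. If the counting functions of two configurations differ by at most an integer $K$, then $\varphi_i\le\tilde\varphi_{i+K}$ for all $i$, and symmetrically. Their expected numbers of explosions in any given time therefore differ by at most $K$.

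Second, the distribution functions of $N\mu^N_s$ and $N\mu_a$ differ by $O(\sqrt N)$ in the supremum norm. Indeed, let $w=(z-i)/(z+i)$, and let $c_k$ be the Fourier coefficients of the image of $N(\mu_s^N-\mu_a)$ on the unit circle. Then $\sum_{k\ge1}c_kw^{k-1}=\Delta\,dz/dw=O(1/(1-|w|))$, so $c_k=O(k)$ by Cauchy's formula. The claim follows from the Erd\H os--Tur\'an inequality \eqref{ET} with $\lceil\sqrt N\rceil$ terms.

By the Markov property, and by comparison with an independent copy, these two facts imply
\begin{equation}\label{memory}
\Var\big(\E[Q_{s'}-Q_s\mid\cF_s]\big)\le CN\qquad(s'\ge s\ge s_0),
\end{equation}
where $(\cF_s)$ is the filtration of the process.

Cut $[s_0,s_0+t]$ into intervals $[s_{k-1},s_k]$ of equal length $T\in[N^{3/2}/2,N^{3/2}]$. Let $\cM$ be the martingale in \eqref{dh} for the constant characteristic $\zeta$. By \eqref{h-lip}, \eqref{dh} and \eqref{Q-h},
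\[
\pi(Q_{s_k}-Q_{s_{k-1}})=\pi j_NT-(\cM_{s_k}-\cM_{s_{k-1}})+O(\sqrt N).
\]
Together with \eqref{memory}, this shows that the martingale differences
\[
\pi\big(\E[Q\mid\cF_{s_k}]-\E[Q\mid\cF_{s_{k-1}}]\big)+\cM_{s_k}-\cM_{s_{k-1}}
\]
are $O(\sqrt N)$, as is $\E[Q\mid\cF_{s_0}]-\E Q$. They are orthogonal, so
\[
\pi(Q-\E Q)=-(\cM_{s_0+t}-\cM_{s_0})+O(t^{1/2}N^{-1/4}).
\]
The bracket of this martingale increment is $\alpha t/\beta+O(t/N)$, and $\log N=o(t)$. We conclude as before. \qed

\section{Conclusion and open questions}\label{sec-concl}

For $\beta\ne2$ we have not shown that the constant in Theorem \ref{main} stays bounded as $a\to a^*$, although it is finite at $a^*$. It depends on $a$ only through Lemma \ref{corrector} below. A uniform version would cover the window $|a-a^*|\asymp N^{-4/5}$, in which \cite{FL,F} describe the mean current by a Painlev\'e transcendent.

Theorem \ref{flux} concerns typical fluctuations in the flowing regime. It does not address the large deviations of the flux, or the rare explosions that occur for $a\ge a^*$.

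Finally, the identity \eqref{gamma} relies on the drift being a polynomial of degree at most two. Potentials of higher degree, including the quartic model of \cite{AD}, will need another idea.

\section{Proof of Theorem \ref{main}}\label{sec-proof}

\subsection{The deterministic correction}
For $\beta\ne2$, the term $\nu G_N''/N$ in \eqref{ito} is not controlled by the contraction rate. We remove it by means of
\[
\Gamma(z,t)=\int_0^t\omega_{s,t}'(z)\,G''(\omega_{s,t}(z),s)\,ds .
\]
Since $\partial_t\omega_{s,t}=v\,\omega_{s,t}'$, this function solves $\partial_t\Gamma=(v\Gamma)'+G''$ with $\Gamma(\cdot,0)=0$.

\begin{lemma}\label{corrector}
For every solution, $y|\Gamma(z,t)|\le C$ for all $z\in\HH$ and $t\ge0$.
\end{lemma}

\begin{proof}
We have $\sigma G''=v''-2$. Differentiating the first formula in \eqref{theta}, we get
\[
\sigma\Gamma=\frac{\omega_{0,t}''}{\omega_{0,t}'}-2\int_0^t\omega_{s,t}'\,ds .
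\]
The map $\omega_{0,t}$ is injective, so the first term has modulus at most $4/y$ by \eqref{bieberbach}. It remains to bound $\int_0^ty_s\theta_{s,t}\,ds$.

Take $L$ from Lemma \ref{middle} for a small $\delta$. The times within distance $L$ of $0$ or $t$ contribute at most $C$, by Lemma \ref{apriori}(i). Consider $s\in[L,t-L]$. If $a\ge a^*$, then $\zeta$ is real and $y_s\le|p|$, which has bounded integral by \eqref{decay1} or \eqref{decay2}. If $a<a^*$, then $c\le y_s\le C$ and $\gamma\ge\beta y_s^2|g_s|^4\ge c$. Hence $\theta_{s,t}\le e^{-c(t-L-s)}$, and the integral is again bounded.
\end{proof}

From now on we use the notation
\[
\Delta=N(G_N-G),\qquad Y=\Delta-\nu\Gamma,\qquad X=y|Y|,\qquad\chi=\frac1{Ny^2}.
\]
The functions $v$ and $\gamma$ refer to the solution $\mu_s$, the function $\gamma_N$ to $\mu_s^N$, and $\bar v$, $\bar\gamma$, $\bar m_4$ to $(\mu_s+\mu^N_s)/2$. Thus $\bar v=v+\sigma\Delta/(2N)$ and $\bar\gamma\ge\gamma/2$. By Lemma \ref{corrector}, $X$ and $y|\Delta|$ differ by at most $C$, so $X\le2N+C$. Equation \eqref{ito} becomes
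\begin{equation}\label{dY}
dY=(\bar vY)'\,ds+\frac\nu N\Big(\Delta''+\frac\sigma2(\Gamma\Delta)'\Big)ds+dM,\qquad Y(\cdot,0)=0 .
\end{equation}

\subsection{A weighted moment}
The velocity $\bar v$ is random, so we average over a neighborhood of a deterministic characteristic. Fix a characteristic $(z_s)_{0\le s\le t}$ of $(\mu_s)$. Let $dA=y^{-2}dx\,dy$, and set
\[
\psi(z,s)=\cosh^{-8}\big(d(z,z_s)/2\big),\qquad\ell(s)=\E\int_\HH X^q\psi\,dA .
\]
We assume that $q\ge q_0$ for a large constant $q_0\ge13$; smaller moments follow by H\"older's inequality. Writing $d=d(z,z_s)$ and viewing $v$ as a planar vector field, we have
\begin{equation}\label{psi}
\psi\le Ce^{-4d},\qquad y|\nabla\psi|\le4\psi,\qquad\partial_s\psi-v\cdot\nabla\psi\le0 .
\end{equation}
The last inequality holds because, by \eqref{theta}, the distance between two characteristics does not decrease with time.

Let $\cA f(z)$ be the Euclidean mean of $f$ over the disc of center $z$ and radius $y/2$. Cauchy's formula gives
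\begin{equation}\label{cauchy}
y^{k+1}|\Delta^{(k)}|\le C(1+\cA X)\quad(k\le2),\qquad\gamma_N\le\gamma+C\chi(1+\cA X),
\end{equation}
where the second bound uses \eqref{gamma}. Likewise $y^2|\Gamma'|\le C$. By Jensen's inequality and Fubini's theorem, $\cA$ has norm at most $C$ on $L^k(\chi\psi\,dA)$, uniformly in $k\ge1$.

We apply It\^o's formula to $X^q$ at fixed $z$. By \eqref{gamma}, the first term of \eqref{dY} contributes $\bar v\cdot\nabla X^q-q\bar\gamma X^q$. The martingale satisfies $y^2d\langle M,\overline M\rangle=\beta^{-1}\gamma_N\,ds$. With \eqref{cauchy}, the drift of $X^q$ is therefore at most
\begin{equation}\label{drift}
\bar v\cdot\nabla X^q-q\bar\gamma X^q+Cq^2\gamma X^{q-2}+C\chi\,(qX^{q-1}+q^2X^{q-2})(1+\cA X).
\end{equation}
After multiplication by $\psi$, each term is bounded by $e^{-2d}$ times a deterministic constant, which may depend on $N$, $q$ and the characteristic. The same holds for $X^q\psi|\bar v|/y$. Hyperbolic circles of radius $d$ have length $O(e^d)$, so we may integrate over $\HH$, and integrate by parts with no boundary term.

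By \eqref{gamma}, the divergence of $\bar v$ with respect to $dA$ is $-2\bar\gamma$. Also $|(\bar v-v)\cdot\nabla\psi|\le C\chi(1+X)\psi$. With \eqref{psi}, this gives
\[
\int\big(\psi\,\bar v\cdot\nabla X^q+X^q\partial_s\psi\big)dA\le\int\big(2\bar\gamma+C\chi(1+X)\big)X^q\psi\,dA .
\]
We remove $\cA$ from \eqref{drift} by H\"older's inequality, and obtain
\begin{equation}\label{ell}
\begin{split}
\dot\ell\le\E\int\Big[&-(q-2)\bar\gamma X^q+Cq^2\gamma X^{q-2}\\
&+C\chi\big(X^{q+1}+qX^q+q^2X^{q-1}+q^2\big)\Big]\psi\,dA .
\end{split}
\end{equation}

\subsection{Lower bound on the dissipation}
We have no lower bound on the density of $\mu_s$, so $\gamma$ may be much smaller than $\chi$. However, $X$ can only have a high peak at a point if one of the two measures has mass near that point. The next lemma is an integrated form of this observation.

\begin{lemma}\label{dissipation}
For $q\ge13$,
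\[
\int\chi X^{q+1}\psi\,dA\le C\int\bar\gamma X^q\psi\,dA+C^q\int\chi\psi\,dA .
\]
\end{lemma}

\begin{proof}
On the vertical half line above $z$ we have $|\Delta'''|\le12N\bar m_4(z)$. Let $K\ge1$ and $T_kz=z+ikKy$. The third difference satisfies
\[
|\Delta(z)-3\Delta(T_1z)+3\Delta(T_2z)-\Delta(T_3z)|\le12N(Ky)^3\bar m_4(z).
\]
Since $\Im T_kz\ge Ky$ for $k\ge1$, multiplication by $y$ gives
\begin{equation}\label{third}
X\le\frac3K\sum_{k=1}^3X\circ T_k+C+CK^3\,\frac{\bar\gamma}\chi .
\end{equation}
The map $T_k$ changes $\psi$, $\chi$ and $dA$ by factors at most $(4K)^4$, $(4K)^2$ and $4K$ respectively. As $q+1\ge14$, composition with $T_k$ has norm at most $(4K)^{1/2}$ on $L^{q+1}(\chi\psi\,dA)$.

Multiply \eqref{third} by $\chi X^q\psi$ and integrate. By H\"older's inequality, the sum contributes at most $18K^{-1/2}\int\chi X^{q+1}\psi\,dA$. We fix $K=72^2$, so that this factor is $1/4$. For the constant term we use $CX^q\le\frac14X^{q+1}+C(4C)^q$. Both multiples of $\int\chi X^{q+1}\psi\,dA$ are absorbed by the left side.
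\end{proof}

\subsection{Closing the estimate}
By Lemma \ref{dissipation} and $\bar\gamma\ge\gamma/2$, we may replace the term $-(q-2)\bar\gamma X^q$ in \eqref{ell} by
\[
-cq\,(\gamma X^q+\chi X^{q+1})+C^q\chi .
\]
If $q_0$ is large, the negative terms dominate those containing $X$ wherever $X$ exceeds a large multiple of $\sqrt q$. Elsewhere, every term is bounded by $(Cq)^{q/2}(\gamma+\chi)$. With the deterministic function $\Lambda=\gamma+\chi$, we obtain
\[
\dot\ell\le\int\big((Cq)^{q/2}-\E X^q\big)\Lambda\psi\,dA .
\]

The function $\gamma/\beta$ is the $\mu_s$-average of the square of the Poisson kernel $y/|\lambda-z|^2$. Harnack's inequality, applied to this kernel and to $y$, gives
\[
e^{-2d}\le\Lambda(z,s)/\Lambda(z_s,s)\le e^{2d}.
\]
In particular $\int\Lambda\psi\,dA\le C\Lambda(z_s,s)$.

Let $S=\sup\E X(z,s)^q$, the supremum being over all $z\in\HH$ and $s\ge0$. It is finite because $X\le2N+C$. For $B\ge1$, the region $\{d>\log B\}$ contributes at most $CSB^{-3}$ to $\ell$. Therefore
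\[
\dot\ell\le\Lambda(z_s,s)\Big[(Cq)^{q/2}-B^{-2}\big(\ell-CSB^{-3}\big)\Big].
\]
Since $\ell(0)=0$, it follows that
\[
\ell(t)\le CSB^{-3}+B^2(Cq)^{q/2},
\]
whatever the size of $\Lambda(z_s,s)$ and of $t$.

The function $|Y|^q$ is subharmonic. Averaging it over the disc of center $z_t$ and radius $y_t/q$ gives $\E X(z_t,t)^q\le Cq^2\ell(t)$. The endpoint $(z_t,t)$ was arbitrary, so
\[
S\le Cq^2B^{-3}S+B^2(Cq)^{q/2}.
\]
Choose $B^3=2Cq^2$. Then $S\le(Cq)^{q/2}$ with a new constant, and \eqref{local-law} follows from $y|\Delta|\le X+C$.

The parameter $a$ entered the constants only through Lemma \ref{corrector}. For $\beta=2$ we have $\nu=0$, and that lemma is not needed.

\subsection{Optimality of the rate}
Fix $z$ and $t>0$, and suppose that $\mu_0^N$ converges. Then $G$ and the characteristic ending at $(z,t)$ converge, by Proposition \ref{contraction}. We rewrite \eqref{dY} as
\[
dY=(vY)'ds+N^{-1}(\sigma\Delta\Delta'+\nu\Delta'')\,ds+dM .
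\]
By \eqref{local-law}, integration along the characteristic gives
\[
Y(z,t)=\int_0^t\omega_{s,t}'(z)\,dM(z_s)+O(1/N)\quad\text{in }L^2,
\]
and $\E\gamma_N(z_s,s)=\gamma(z_s,s)+O(1/N)$. Since $\partial_s\theta_{s,t}^2=2\gamma\,\theta_{s,t}^2$, we get
\[
N^2y^2\Var G_N(z,t)=\frac1\beta\int_0^t\theta_{s,t}^2\,\gamma(z_s,s)\,ds+o(1)=\frac{1-\theta_{0,t}^2}{2\beta}+o(1).
\]
The limit of $\theta_{0,t}$ is less than $1$. Indeed $\gamma>0$ unless $\mu_s=\delta_\infty$, and $G\equiv0$ does not solve \eqref{burgers} on any time interval. This completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{long-times}}
It suffices to treat the Stieltjes transforms at each point $z$ of a countable dense set. By the two parts of Proposition \ref{contraction}, the solutions started from $\mu_0^N$ and from $\mu_0$ become close uniformly in $t\ge0$. So we only need to compare $G_N$ with the solution $G$ of Theorem \ref{main}.

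Fix $\varepsilon>0$. The drifts of $G_N(z,\cdot)$ and $G(z,\cdot)$ are bounded, and the bracket of $M/N$ grows at rate at most $N^{-2}y^{-4}$. Choose a time grid with a small mesh depending only on $z$ and $\varepsilon$. We use \eqref{local-law} at the grid points, and the exponential martingale inequality between them. This gives
\[
\mathbb P\Big(\sup_{t\le T_N}|G_N(z,t)-G(z,t)|>\varepsilon\Big)\le C_{z,\varepsilon}(1+T_N)\,e^{-c_{z,\varepsilon}N^2}.
\]
The Borel--Cantelli lemma concludes the proof. \qed

\appendix
\section{Classical inequalities}

The hyperbolic distance on $\HH$ is given by $\cosh^2(d(z,w)/2)=|z-\bar w|^2/(4\,\Im z\,\Im w)$, and a circle of radius $d$ has length $2\pi\sinh d$. Harnack's inequality states that $f(z)\le e^{d(z,w)}f(w)$ for every positive harmonic function $f$ on $\HH$.

If $f$ is holomorphic and injective on $\HH$, then Bieberbach's bound on the second Taylor coefficient, applied in the disc of center $z$ and radius $y$, gives
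\begin{equation}\label{bieberbach}
|f''(z)/f'(z)|\le4/y .
\end{equation}

Let $\mu,\tilde\mu$ be probability measures on the unit circle, where $\tilde\mu$ has a bounded density. The Erd\H os--Tur\'an inequality states that, for every integer $K\ge1$,
\begin{equation}\label{ET}
\sup_{I\text{ arc}}|\mu(I)-\tilde\mu(I)|\le\frac CK+C\sum_{k=1}^K\frac1k\Big|\int w^{-k}\,(\mu-\tilde\mu)(dw)\Big|,
\end{equation}
with $C$ depending only on the bound on the density.

\begin{thebibliography}{99}

\bibitem{AH} A. Aggarwal and J. Huang, \emph{Edge rigidity of Dyson Brownian motion with general initial data}, Electron. J. Probab. 29 (2024); arXiv:2308.04236.

\bibitem{AD} R. Allez and L. Dumaz, \emph{Random matrices in non-confining potentials}, J. Stat. Phys. 160 (2015); arXiv:1404.5265. Our numbering refers to the arXiv version.

\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

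\bibitem{BMP} P. Bourgade, K. Mody and M. Pain, \emph{Optimal local law and central limit theorem for $\beta$-ensembles}, Comm. Math. Phys. 390 (2022); arXiv:2103.06841.

\bibitem{dMHS} A. del Monaco, I. Hotta and S. Schlei{\ss}inger, \emph{Tightness results for infinite-slit limits of the chordal Loewner equation}, arXiv:1608.04084.

\bibitem{DGM} C. Donati-Martin, B. Groux and M. Ma\"ida, \emph{Convergence to equilibrium in the free Fokker--Planck equation with a double-well potential}, arXiv:1605.09663.

\bibitem{Dyson} F. J. Dyson, \emph{A Brownian-motion model for the eigenvalues of a random matrix}, J. Math. Phys. 3 (1962), 1191--1198.

\bibitem{F} Y. V. Fyodorov, \emph{The $N$-channel white-noise Schr\"odinger operator in all three Dyson classes. I. Explicit stationary admittance distribution, density of states and outgoing Kontsevich matrix Airy integrals}, arXiv:2611.21067.

\bibitem{FL} Y. V. Fyodorov and P. Le Doussal, \emph{Exact spectral integrability of a finite-channel random Schr\"odinger operator: from fermionization of the Dyson--Riccati gas to Kontsevich integral}, arXiv:2610.27154.

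\bibitem{FLO} Y. V. Fyodorov, P. Le Doussal and A. Ossipov, \emph{Large deviations of spectral determinants of matrix-valued random Schr\"odinger operators and Dyson Brownian motion in cubic potentials}, arXiv:2511.00954.

\bibitem{GS} B. Gidas and J. Spruck, \emph{A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{GLM} A. Guillin, P. Le Bris and P. Monmarch\'e, \emph{On systems of particles in singular repulsive interaction in dimension one: log and Riesz gas}, arXiv:2204.10653.

\bibitem{HL} J. Huang and B. Landon, \emph{Local law and mesoscopic fluctuations of Dyson Brownian motion for general $\beta$ and potential}, arXiv:1612.06306.

\bibitem{HX} J. Huang and S. Xu, \emph{Support of Dyson Brownian motion}, arXiv:2609.01770.

\bibitem{LLX} S. Li, X.-D. Li and Y.-X. Xie, \emph{On the law of large numbers for the empirical measure process of generalized Dyson Brownian motion}, arXiv:1407.7234.

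\bibitem{RS} L. C. G. Rogers and Z. Shi, \emph{Interacting Brownian particles and the Wigner law}, Probab. Theory Related Fields 95 (1993), 555--570.

\end{thebibliography}
\end{document}
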